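\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hx}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cof}{\hookrightarrow}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tot}{tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
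\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Acyclic subcategories and a $K$-theory localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a weakly idempotent complete exact category. We show that every subcategory $\A\subseteq\B$ closed under extensions and cokernels of admissible monomorphisms is the class of acyclic objects of a smallest Waldhausen structure $w_\A$ on $\B$, and that $K(\A)\to K(\B)\to K(\B,w_\A)$ is a homotopy fibration sequence. No injective objects, filtering conditions or cylinders are needed.

The structure $w_\A$ is saturated but need not satisfy the extension axiom. This cannot be avoided. We give a subcategory with the 2-out-of-3 property, in the category of commutative cubes of vector spaces, for which localization fails for every quotient satisfying the extension axiom and for every quotient Waldhausen $\infty$-category. For subcategories with the 2-out-of-3 property, we recover the extension axiom whenever the inclusion is surjective on $\Ext^2$.
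\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Higher $K$-groups are usually computed from long exact sequences, and these usually come from an inclusion $\A\subseteq\B$ of exact categories. The cofiber of $K(\A)\to K(\B)$ always has a simplicial model, Waldhausen's relative $S_\bullet$-construction. A localization theorem does better, and identifies this cofiber with the $K$-theory of a single category.

Quillen proved the first such theorem, for a Serre subcategory of an abelian category \cite[Thm.\ 5]{Qui73}. C\'ardenas \cite{Car98} and Schlichting \cite{Sch04} proved versions for exact categories, in which $\A$ is still closed under admissible subobjects and quotients. Sarazola reached subcategories of another kind, by keeping the category $\B$ and enlarging its weak equivalences.

\begin{theorem}[{\cite[Thm.\ 3]{Sar20}}]\label{intro_sar}
Suppose that the exact category $\B$ is closed under kernels of epimorphisms and has enough injectives, and that $\A\subseteq\B$ contains the injectives and has 2-out-of-3 for exact sequences. Then $\B$ has a Waldhausen structure $w$ for which $K(\A)\to K(\B)\to K(\B,w)$ is a homotopy fibration sequence. It is universal for exact functors that make $\A$ acyclic and take values in a Waldhausen category with the extension and saturation axioms.
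\end{theorem}

Later work has gone in two directions. Sarazola and Shapiro \cite{SS21} removed the hypotheses on injectives, keeping only 2-out-of-3. Their third term is no longer a Waldhausen category: it is a double category (an ECGW category), in which monomorphisms and epimorphisms are not composed with one another. In the setting of exact $\infty$-categories, Winges \cite{Win25} proved that the cofiber in Waldhausen $\infty$-categories gives a localization sequence when $\A$ is idempotent complete and strongly left filtering. Harpaz and Marlowe \cite{HM26} did the same for the cofiber in exact $\infty$-categories when $\A$ is left special, right special and closed under retracts. There is also a version for Grothendieck groups of extriangulated categories, due to Ogawa and Shah \cite{OS24}.

Our goal is to obtain an ordinary Waldhausen category, with a universal property, from closure conditions alone. The main result is the following (see Theorems \ref{structure}, \ref{localization} and \ref{universal}).

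\begin{theorem}\label{intro_main}
Let $\B$ be a weakly idempotent complete exact category, and let $\A\subseteq\B$ be closed under extensions and cokernels of admissible monomorphisms. Let $w_\A$ be the class of maps $f\colon X\to Y$ for which there is a map $a\colon A\to Y$, with $A\in\A$, such that $(f,a)\colon X\oplus A\to Y$ is an admissible epimorphism with kernel in $\A$.

Then $(\B,w_\A)$, with the admissible monomorphisms as cofibrations, is a saturated Waldhausen category whose acyclic objects are exactly those of $\A$, and
\[K(\A)\to K(\B)\to K(\B,w_\A)\]
is a homotopy fibration sequence. The functor $\B\to(\B,w_\A)$ is universal among all exact functors from $\B$ to a Waldhausen category that make the objects of $\A$ acyclic.
\end{theorem}

Weak idempotent completeness is the same as closure under kernels of epimorphisms in a suitable ambient abelian category. Thus, compared with Theorem \ref{intro_sar}, we drop both hypotheses on injectives, one third of the 2-out-of-3 property, and both axioms on the target of the universal property. The closure conditions that remain hold for the acyclic objects of every saturated Waldhausen structure on $\B$, so Theorem \ref{intro_main} covers every subcategory that can occur in this role.

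One feature of Theorem \ref{intro_sar} is missing: $w_\A$ need not satisfy the extension axiom. The natural statement to hope for is that every subcategory with 2-out-of-3 has a localization sequence whose third term satisfies it. We show that this is false, and that the hypotheses of Theorem \ref{intro_main} cannot be dropped either (see Section \ref{sec_counter}).

\begin{theorem}\label{intro_counter}
Let $\Q$ be the abelian category of commutative three-dimensional cubes of finite dimensional vector spaces over a field. There is a subcategory $\Hx\subseteq\Q$, with 2-out-of-3 and closed under summands, such that $K(\Hx)\to K(\Q)\to K(\C)$ is not a homotopy fibration sequence for any exact functor $\Q\to\C$ of the following kinds:
\begin{enumerate}
\item $\C$ is a Waldhausen category satisfying the extension axiom, and the objects of $\Hx$ become acyclic;
\item $\C$ is a Waldhausen $\infty$-category, and the objects of $\Hx$ become zero.
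\end{enumerate}
Moreover, if either closure under cokernels or weak idempotent completeness is omitted from Theorem \ref{intro_main}, there may be no Waldhausen structure on $\B$ that makes $\A$ acyclic and gives a homotopy fibration sequence.
\end{theorem}

In particular, the cofibers used in \cite{Win25} and \cite{HM26}, and the Verdier quotient of the derived category, all fail for this subcategory, while $(\Q,w_\Hx)$ succeeds.

We also determine exactly when weak equivalences of the shape used in \cite{Sar20} are available (see Theorem \ref{ext2}).

\begin{theorem}\label{intro_ext}
Let $\B$ be weakly idempotent complete, and let $\A\subseteq\B$ have 2-out-of-3. Let $w_\A^+$ be the class of maps that factor as an admissible monomorphism with cokernel in $\A$ followed by an admissible epimorphism with kernel in $\A$. Then $w^+_\A$ is a Waldhausen structure if and only if $\Ext^2_\A\to\Ext^2_\B$ is surjective on objects of $\A$. In that case it satisfies the extension and saturation axioms, and $K(\A)\to K(\B)\to K(\B,w^+_\A)$ is a homotopy fibration sequence.
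\end{theorem}

Under the hypotheses of Theorem \ref{intro_sar}, this gives back Sarazola's weak equivalences. The condition on $\Ext^2$ is strictly weaker than full faithfulness of $D^b(\A)\to D^b(\B)$, and hence than left or right speciality; see Example \ref{ex_ext3}.

Both fibration sequences come from one Fibration Theorem, Theorem \ref{fibration}. The versions of Waldhausen \cite[Thm.\ 1.6.4]{Wal85}, Schlichting \cite[Thm.\ A.3]{Sch06} and Mochizuki \cite{Moc14} assume the extension axiom, together with cylinders, factorizations of all maps, or a calculus of fractions. Ours is restricted to exact categories, but asks only for saturation and a factorization of the weak equivalences. Like the earlier proofs, it starts from Waldhausen's relative construction. The difference is that we apply this construction to a category of factorizations, and not to $\B$. Our positive results concern ordinary exact categories; we do not treat exact $\infty$-categories as input.

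\subsection*{Notation}

Categories are essentially small. Subcategories of an exact category are full, closed under isomorphisms, and contain $0$. We write $\cof$ and $\epi$ for admissible monomorphisms and epimorphisms, and $Y+_XZ$ for pushouts. ``Exact sequence'' means short exact sequence. The symbol $K$ denotes the connective $K$-theory spectrum, and an exact functor and the map it induces on $K$ have the same name. When no weak equivalences are mentioned, they are the isomorphisms.

\section{Preliminaries}

We collect here the diagram lemmas that we need, and fix the meaning of a homotopy fibration sequence. Our references are \cite{Buh10} and \cite{Wal85}.

\subsection{Exact categories}

An exact category $\B$ is \emph{weakly idempotent complete} if every split epimorphism has a kernel. In that case $q$ is an admissible epimorphism whenever some composite $qp$ is one \cite[Prop.\ 7.6]{Buh10}. Also, $\B$ then embeds as a subcategory closed under extensions in an abelian category, in such a way that the maps of $\B$ which become epimorphisms are the admissible ones \cite[Thm.\ A.1]{Buh10}.

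A subcategory $\A$ is \emph{closed under cokernels} if it contains the cokernel of every admissible monomorphism of $\B$ between objects of $\A$. It has \emph{2-out-of-3} if it contains any term of an exact sequence whose other two terms it contains.

\begin{defn}
An \emph{$\A$-monomorphism} is an admissible monomorphism with cokernel in $\A$. An \emph{$\A$-epimorphism} is an admissible epimorphism with kernel in $\A$.
\end{defn}

A \emph{map of exact sequences} $(f',f,f'')$ always means a commutative diagram
\[\begin{tikzcd}
X'\rar[hook]\dar["f'"'] & X\rar[two heads]\dar["f"] & X''\dar["f''"]\\
Y'\rar[hook,"i"] & Y\rar[two heads,"q"] & Y''
\end{tikzcd}\]
with exact rows.

\begin{lemma}\label{diagram}
Let $\A\subseteq\B$ be closed under extensions.
\begin{enumerate}
\item[(a)] The $\A$-epimorphisms are closed under composition, direct sums and pullback. The dual holds for $\A$-monomorphisms.
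\item[(b)] If $f'$ and $f''$ are $\A$-epimorphisms in a map of exact sequences, so is $f$. The same holds for $\A$-monomorphisms.
\end{enumerate}
Suppose also that $\B$ is weakly idempotent complete and $\A$ is closed under cokernels.
\begin{enumerate}
\item[(c)] If $p$ and $qp$ are $\A$-epimorphisms, so is $q$.
\item[(d)] If $f'$ and $f$ are $\A$-epimorphisms in a map of exact sequences, so is $f''$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps in question are admissible: in (a) by the axioms, in (b) by the five lemma \cite[Cor.\ 3.2]{Buh10}, and in (c) and (d) by weak idempotent completeness. Pullback preserves kernels. The remaining claims follow from the exact sequences $\ker p\cof\ker qp\epi\ker q$ and $\ker f'\cof\ker f\epi\ker f''$, given by \cite[Lemma 3.5, Cor.\ 3.6]{Buh10}, and from their duals.
\end{proof}

\subsection{Waldhausen structures}

A \emph{Waldhausen structure} on an exact category $\B$ is a class $w$ of weak equivalences that makes $\B$ a Waldhausen category, with the admissible monomorphisms as cofibrations. Thus $w$ contains the isomorphisms, is closed under composition, and satisfies the Gluing Lemma. It is \emph{saturated} if it contains all of $f$, $g$, $gf$ as soon as it contains two of them. It satisfies the \emph{extension axiom} if $f',f''\in w$ implies $f\in w$ in a map of exact sequences.

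An object $A$ is \emph{acyclic} if $0\to A$ is in $w$, and $\B^w$ denotes the subcategory of acyclic objects. A \emph{trivial cofibration} is an admissible monomorphism in $w$.

\begin{lemma}\label{general}
Let $w$ be a Waldhausen structure on an exact category $\B$.
\begin{enumerate}
\item[(a)] The class $w$ is closed under direct sums, and $f',f\in w$ implies $f''\in w$ in a map of exact sequences.
\item[(b)] Weak equivalences are stable under pushout along admissible monomorphisms. Trivial cofibrations are stable under all pushouts, and have acyclic cokernels.
\item[(c)] Admissible epimorphisms with acyclic kernel are in $w$, and so are all maps between acyclic objects.
\item[(d)] If $w$ is saturated, then $\B^w$ is closed under extensions and cokernels.
\end{enumerate}
Conversely, a class of maps that contains the isomorphisms, is closed under composition and satisfies \textup{(a)} is a Waldhausen structure.
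\end{lemma}
\begin{proof}
Parts (a) and (b) are instances of the Gluing Lemma.

Let $A$ be acyclic. Applying (a) to the map from $0\cof A\epi A$ to $A\cof A\epi0$ which is the identity in the middle shows that $A\to0$ is in $w$. An admissible epimorphism with kernel $A$ is a pushout of $A\to 0$ along an admissible monomorphism, so it is in $w$. A map $g\colon A\to A'$ of acyclic objects is the inclusion $A\to A\oplus A'$ followed by $(g,1)$, whose kernel is isomorphic to $A$. This proves (c).

In (d), closure under cokernels follows from (a). If $A'\cof X\epi A''$ has acyclic ends, then $X\to A''$ and $0\to A''$ are in $w$, and hence so is $0\to X$.

For the converse, the pushout of $Z\leftarrow X\cof Y$ fits in a natural exact sequence $X\cof Y\oplus Z\epi Y+_XZ$ \cite[Prop.\ 2.12]{Buh10}. Therefore (a) implies the Gluing Lemma.
\end{proof}

If $F\colon\B\to\C$ is an exact functor to a Waldhausen category, the maps that $F$ sends to weak equivalences form a Waldhausen structure $w_F$ on $\B$. It satisfies the extension axiom if $\C$ does.

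Suppose that $\A\subseteq\B$ is closed under extensions and that $F$ makes its objects acyclic. By Lemma \ref{general}(c), $F$ restricts to an exact functor on $(\A,\mathrm{all})$, the Waldhausen category in which every map is a weak equivalence. The spectrum $K(\A,\mathrm{all})$ is contractible, because each $S_k\A$ has a zero object. We obtain a \emph{canonical map}
\[K(\A)\longrightarrow\fib\big(K(\B)\to K(\C)\big).\]
As in \cite{Wal85}, we say that $K(\A)\to K(\B)\to K(\C)$ is a \emph{homotopy fibration sequence} when this map is an equivalence. For a Waldhausen $\infty$-category $\C$ and a functor sending $\A$ to zero objects, the canonical map comes from the equivalence $F|_\A\simeq0$.

\section{Results from Waldhausen}

We need three results of \cite{Wal85}, which we state in the generality in which they will be used.

Call a subcategory $\D$ of an exact category $\X$ a \emph{Waldhausen subcategory} if it is a category with cofibrations in the following way: the cofibrations are the admissible monomorphisms with source, target and cokernel in $\D$, and pushouts are computed in $\X$. The exact sequences of $\D$ are those of $\X$ with all terms in $\D$. An additive functor that preserves them is exact.

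Diagram categories carry the levelwise exact structure. If $w$ is a Waldhausen structure on $\B$, the chains of $n$ weak equivalences form a Waldhausen subcategory $w_n\B\subseteq\Fun([n],\B)$, by the Gluing Lemma. The weak equivalences of $w_n\B$ are the isomorphisms.

\begin{thm}[Additivity, {\cite[Prop.\ 1.3.2, Thm.\ 1.4.2]{Wal85}}]\label{additivity}
A natural exact sequence $F'\cof F\epi F''$ of exact functors between Waldhausen subcategories gives a homotopy $F\simeq F'+F''$ on $K$-theory.
\end{thm}

Waldhausen also asks that $FX+_{F'X}F'Y\to FY$ be a cofibration for each cofibration $X\cof Y$. Here this is automatic, since the map is an admissible monomorphism with cokernel $F''(Y/X)$.

\begin{prop}[{\cite[Lemma 1.6.5]{Wal85}}]\label{swallow}
There is a natural equivalence $K(\B,w)\simeq|K(w_\bullet\B)|$, under which $K(\B)\to K(\B,w)$ is the inclusion of the $0$-simplices.
\end{prop}

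\begin{prop}[{\cite[Cor.\ 1.5.7, Lemma 1.6.5]{Wal85}}]\label{generic}
Let $\D\subseteq\X$ be a Waldhausen subcategory, and let $\U\subseteq\D$ be closed under extensions in $\X$. Let $uS_k\D$ be the category with the objects of $S_k\D$ whose maps are the levelwise $\U$-monomorphisms. Then
\[|iS_\bullet\U|\to|iS_\bullet\D|\to|uS_\bullet\D|\]
is a fibration up to homotopy, where $i$ denotes the isomorphisms.
\end{prop}

The third term is the relative construction $iS_\bullet S_\bullet(\U\to\D)$, rewritten as in the proof of \cite[Thm.\ 1.6.4]{Wal85}. Indeed, up to the choice of quotients, an object of $S_kS_m(\U\to\D)$ is a chain of $m$ maps in $uS_k\D$.

\section{Waldhausen categories from subcategories}

In this section and the next, $\B$ is weakly idempotent complete and $\A\subseteq\B$ is closed under extensions and cokernels.

\begin{defn}
A \emph{witness} for $f\colon X\to Y$ is a map $a\colon A\to Y$, with $A\in\A$, such that $(f,a)\colon X\oplus A\to Y$ is an $\A$-epimorphism. The class of maps that have a witness is denoted by $w_\A$.
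\end{defn}

\begin{thm}\label{structure}
The class $w_\A$ is a Waldhausen structure on $\B$.
\end{thm}

Every $\A$-epimorphism, and so every isomorphism, has the witness $0$. A direct sum of witnesses is a witness for the direct sum. By Lemma \ref{general}, the theorem reduces to the following two lemmas.

\begin{lemma}
The class $w_\A$ is closed under composition.
\end{lemma}
\begin{proof}
Let $a\colon A\to Y$ and $b\colon A'\to Z$ be witnesses for $f\colon X\to Y$ and $g\colon Y\to Z$. The map $(gf,ga,b)$ is the composite of the $\A$-epimorphisms
\[X\oplus A\oplus A'\xrightarrow{(f,a)\oplus1}Y\oplus A'\xrightarrow{(g,b)}Z.\]
Hence $(ga,b)$ is a witness for $gf$.
\end{proof}

Any map $b\colon A'\to Y$ with $A'\in\A$ is a witness for $1_Y$, since $(1,b)$ is split with kernel isomorphic to $A'$. The proof above therefore shows that witnesses can be \emph{enlarged}: if $a$ is a witness for $f$, so is $(a,b)$.

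\begin{lemma}
If $f',f\in w_\A$ in a map of exact sequences, then $f''\in w_\A$.
\end{lemma}
\begin{proof}
Let $a'\colon A'\to Y'$ and $a\colon A\to Y$ be witnesses for $f'$ and $f$, and consider
\begin{equation}\label{witness_diagram}
\begin{tikzcd}
X'\oplus A'\rar[hook]\dar["{(f',a')}"'] & X\oplus A'\oplus A\rar[two heads]\dar["{(f,ia',a)}"] & X''\oplus A\dar["{(f'',qa)}"]\\
Y'\rar[hook,"i"] & Y\rar[two heads,"q"] & Y''.
\end{tikzcd}
\end{equation}
The left vertical map is an $\A$-epimorphism, and so is the middle one, by enlargement. By Lemma \ref{diagram}(d), $qa$ is a witness for $f''$.
\end{proof}

\section{Properties satisfied by $(\B,w_\A)$}

\begin{lemma}\label{acyclic}
The acyclic objects of $(\B,w_\A)$ are the objects of $\A$.
\end{lemma}
\begin{proof}
A witness for $0\to X$ is an $\A$-epimorphism $A\epi X$ with $A\in\A$. If there is one, then $X\in\A$ by closure under cokernels. If $X\in\A$, the identity is one.
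\end{proof}

\begin{prop}[Saturation]\label{saturation}
The structure $w_\A$ is saturated.
\end{prop}
\begin{proof}
Let $f\colon X\to Y$ and $g\colon Y\to Z$, and let $c\colon A''\to Z$ be a witness for $gf$.

Suppose that $f$ has a witness $a$. By enlargement, $(gf,ga,c)$ is an $\A$-epimorphism. It equals $(g,c)\circ((f,a)\oplus1)$, so $(g,c)$ is an $\A$-epimorphism by Lemma \ref{diagram}(c). Hence $g\in w_\A$.

Suppose instead that $g$ has a witness $b\colon A'\to Z$. Let $P$ be the pullback of $(g,b)$ and $c$, with projections $h\colon P\to Y\oplus A'$ and $\pi\colon P\to A''$. Then $\pi$ is an $\A$-epimorphism, so $P\in\A$. Write $j\colon Y\to Y\oplus A'$ for the inclusion. In the commutative square
\[\begin{tikzcd}
X\oplus P\rar[two heads,"1\oplus\pi"]\dar["{(jf,h)}"'] & X\oplus A''\dar["{(gf,c)}"]\\
Y\oplus A'\rar[two heads,"{(g,b)}"'] & Z
\end{tikzcd}\]
the induced map between the kernels of the rows is an isomorphism. The square is therefore a pullback, and $(jf,h)$ is an $\A$-epimorphism. So is its composite with the projection $Y\oplus A'\to Y$. Hence the first component of $h$ is a witness for $f$.
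\end{proof}

\begin{prop}[Minimality]\label{minimal}
Every Waldhausen structure $w$ on $\B$ for which the objects of $\A$ are acyclic contains $w_\A$.
\end{prop}
\begin{proof}
A map $f$ with witness $a$ factors as
\begin{equation}\label{factor}
X\cof X\oplus A\xrightarrow{(f,a)}Y.
\end{equation}
Both maps are in $w$, by parts (a) and (c) of Lemma \ref{general}.
\end{proof}

The subcategory $\A$ is \emph{left special} if for every admissible epimorphism $X\epi A$ with $A\in\A$, there is a map $A'\to X$ with $A'\in\A$ whose composite to $A$ is an $\A$-epimorphism. This condition goes back to Keller \cite[Thm.\ 12.1]{Kel96}, who showed that it implies full faithfulness of $D^b(\A)\to D^b(\B)$. The dual condition is called \emph{right special}.

\begin{prop}[Extension]
The structure $w_\A$ satisfies the extension axiom if and only if $\A$ is left special.
\end{prop}
\begin{proof}
Assume the extension axiom, and let $N\cof X\epi A$ be exact with $A\in\A$. Comparing with $N\cof N\epi0$ shows that $N\to X$ has a witness $A'\to X$. Lemma \ref{diagram}(d), applied to the map from $N\cof N\oplus A'\epi A'$ to the given sequence, shows that $A'\to A$ is an $\A$-epimorphism.

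Conversely, let $(f',f,f'')$ be a map of exact sequences, with witnesses $a'$ for $f'$ and $a''\colon A''\to Y''$ for $f''$. Apply left speciality to the pullback of $q$ along $a''$. This gives $a\colon A\to Y$, with $A\in\A$, and an $\A$-epimorphism $e\colon A\epi A''$ such that $qa=a''e$. The outer vertical maps of \eqref{witness_diagram} are now $\A$-epimorphisms, so the middle one is too, by Lemma \ref{diagram}(b).
\end{proof}

\section{The Localization Theorem}

We first describe the fiber of $K(\B)\to K(\B,w)$ for an arbitrary Waldhausen structure. We then compute it when weak equivalences can be factored.

Let $c\colon\B\to w_1\B$ be the functor $X\mapsto1_X$, and let $M(\B,w)$ be the cofiber of $c\colon K(\B)\to K(w_1\B)$. In particular,
\[\pi_0M(\B,w)=K_0(w_1\B)/cK_0(\B).\]

\begin{prop}\label{fiber}
For every Waldhausen structure $w$ on an exact category $\B$, the fiber of $K(\B)\to K(\B,w)$ is naturally equivalent to $M(\B,w)$.
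\end{prop}
\begin{proof}
Let $n\geq2$. For a chain $X=(X_0\to\dots\to X_n)$ in $w_n\B$, put
\[\tau X=(X_0\to\dots\to X_{n-1}=X_{n-1}),\qquad \sigma X=(X_{n-1}=\dots=X_{n-1}\to X_n),\]
and let $\gamma X$ be the constant chain on $X_{n-1}$. The maps of $X$ give a commutative square formed by $\tau X\to X\to\sigma X$ and $\tau X\to\gamma X\to\sigma X$. At each level, two parallel sides of this square are identities. So we have a natural, levelwise split exact sequence
\begin{equation}\label{segal}
\tau X\cof X\oplus\gamma X\epi\sigma X.
\end{equation}
By additivity, the identity of $K(w_n\B)$ is homotopic to $\tau+\sigma-\gamma$. As $n\geq2$, each of these three functors factors through a degeneracy $w_{n-1}\B\to w_n\B$.

Let $M_n$ be the cofiber of the split inclusion $K(\B)\to K(w_n\B)$ of the constant chains. By Proposition \ref{swallow}, $|M_\bullet|$ is the cofiber of $K(\B)\to K(\B,w)$. The skeletal filtration gives a spectral sequence converging to $\pi_*|M_\bullet|$, in which $E^1_{n,q}$ is the quotient of $\pi_qM_n$ by the images of the degeneracies. We have just shown that this vanishes for $n\geq2$, and $M_0=0$. Hence the inclusion $\Sigma M_1\to|M_\bullet|$ of the $1$-skeleton is an equivalence.
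\end{proof}

\begin{cor}\label{criterion}
Let $\A\subseteq\B^w$ be closed under extensions, and let $\beta\colon\A\to w_1\B$ be the functor $A\mapsto(0\to A)$. Up to equivalences of its source and target, the canonical map is $\beta\colon K(\A)\to M(\B,w)$. In particular, $K(\A)\to K(\B)\to K(\B,w)$ is a homotopy fibration sequence if and only if
\[(c,\beta)\colon K(\B)\times K(\A)\to K(w_1\B)\]
is an equivalence.
\end{cor}
\begin{proof}
By naturality, the canonical map is $M(\A,\mathrm{all})\to M(\B,w)$. So it suffices to show that $(c,\beta)$ is an equivalence for $(\A,\mathrm{all})$. Additivity for
\[(0\to Y)\cof(X\to Y)\epi(X\to0)\]
shows that source and target give an equivalence $K(\Fun([1],\A))\simeq K(\A)\times K(\A)$. Under it, $(c,\beta)$ is a triangular matrix with identities on the diagonal.
\end{proof}

\begin{thm}[Fibration Theorem]\label{fibration}
Let $w$ be a saturated Waldhausen structure on a weakly idempotent complete exact category $\B$, and let $\A=\B^w$. Suppose that every weak equivalence factors as a trivial cofibration followed by an $\A$-epimorphism. Then $K(\A)\to K(\B)\to K(\B,w)$ is a homotopy fibration sequence.
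\end{thm}
\begin{proof}
By Lemma \ref{general}(d), $\A$ is closed under extensions and cokernels. Let $\R\subseteq\Fun([2],\B)$ consist of the diagrams
\[r=(X\cof Z\epi Y)\]
in which the first map is a trivial cofibration and the second is an $\A$-epimorphism.

This is the intersection of $w_2\B$ with the subcategory of diagrams formed by an $\A$-monomorphism and an $\A$-epimorphism. The latter is closed under extensions by Lemma \ref{diagram}(b). A pushout along a cofibration, and the cokernel of a composite of cofibrations, are both extensions of objects of $\R$, and both lie in $w_2\B$. So $\R$ is a Waldhausen subcategory. Let $\pi\colon\R\to w_1\B$ be the functor that composes the two maps.

\smallskip
\emph{Step 1: the $K$-theory of $\R$.} Define exact functors $c\colon\B\to\R$ and $\mu,\kappa,\nu\colon\A\to\R$ by
\begin{align*}
cX&=(X=X=X), & \mu A&=(0\to A=A),\\
\kappa A&=(0\to A\to0), & \nu A&=(A=A\to0).
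\end{align*}
Let $x,z,y\colon\R\to\B$ be the three evaluations, and let $q,n\colon\R\to\A$ send $r$ to $Z/X$ and to $\ker(Z\to Y)$. These last two are exact by the $3\times3$ lemma. We have natural exact sequences in $\R$
\begin{gather*}
(X\to Z=Z)\cof r\oplus cZ\epi(Z=Z\to Y),\\
cX\cof(X\to Z=Z)\epi\mu q(r),\\
\nu n(r)\cof(Z=Z\to Y)\epi cY,
\end{gather*}
of which the first is \eqref{segal}. Additivity gives $1+cz\simeq cx+\mu q+\nu n+cy$ on $K(\R)$. It also gives $cz\simeq cn+cy$. Taking $r=\kappa A$ in the first sequence gives $\nu\simeq\kappa+c-\mu$ on $K(\A)$. Together,
\[1\simeq cx+\mu(q-n)+\kappa n.\]
On the other hand, the composites of $(x,q-n,n)$ with $c$, $\mu$ and $\kappa$ are $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. Therefore
\[(c,\mu,\kappa)\colon K(\B)\times K(\A)\times K(\A)\to K(\R)\]
is an equivalence.

\smallskip
\emph{Step 2: forgetting the factorization.} We apply Proposition \ref{generic} to $\kappa\A\subseteq\R$. A map in $uS_k\R$ is an isomorphism on $X$ and $Y$, and a levelwise $\A$-monomorphism on $Z$. So $\pi$ induces functors
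\[\pi_k\colon uS_k\R\to iS_k(w_1\B).\]
We claim that these are homotopy equivalences.

The target is a groupoid, and its isomorphisms lift along $\pi_k$. By Quillen's Theorem A \cite[\S1]{Qui73}, it is enough to show that the fibers are contractible. An object of the target is a weak equivalence $X_\bullet\to Y_\bullet$ in $S_k\B$. The objects of its fiber are the factorizations $X_\bullet\to Z_\bullet\to Y_\bullet$ in $S_k\B$ that lie in $\R$ at every level. The maps of the fiber are the levelwise $\A$-monomorphisms under $X_\bullet$ and over $Y_\bullet$.

We first show that the fiber is nonempty. Write $0=X_0\cof\dots\cof X_k$ for the filtration underlying $X_\bullet$, and similarly for $Y_\bullet$. Set $Z_0=0$, and suppose that $r_{j-1}=(X_{j-1}\cof Z_{j-1}\epi Y_{j-1})$ in $\R$ has been constructed. Let $P=X_j+_{X_{j-1}}Z_{j-1}$. Then $X_j\to P$ is a trivial cofibration, so $P\to Y_j$ is a weak equivalence by saturation. Factor it as $P\cof Z_j\epi Y_j$, using the hypothesis. This defines $r_j\in\R$ and a levelwise admissible monomorphism $r_{j-1}\to r_j$, with cokernel
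\[X_j/X_{j-1}\cong P/Z_{j-1}\cof Z_j/Z_{j-1}\to Y_j/Y_{j-1}.\]
The cokernel lies in $w_2\B$ by Lemma \ref{general}(a), and its last map is an $\A$-epimorphism by Lemma \ref{diagram}(d). So it lies in $\R$. The chain of cofibrations $r_0\cof\dots\cof r_k$ determines an object of the fiber.

Now fix one object $Z^0$ of the fiber, and for any other object $Z$ let $Z^+=Z+_XZ^0$. This is an extension of $Z/X$ by $Z^0$, so it lies in $S_k\B$. At each level, $Z\to Z^+$ and $Z^0\to Z^+$ are trivial cofibrations by Lemma \ref{general}(b), and hence so is $X\to Z^+$. The map $Z^+\to Y$ is an $\A$-epimorphism, by Lemma \ref{diagram}(b) applied to the map from $Z^0\cof Z^+\epi Z/X$ to $Y\cof Y\epi0$. So $Z^+$ lies in the fiber. Since $\A$-monomorphisms are stable under pushout, $Z\mapsto Z^+$ is an endofunctor of the fiber. The natural maps $Z\to Z^+\leftarrow Z^0$ contract the fiber, and the claim follows.

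\smallskip
\emph{Step 3: conclusion.} By Step 2, $|uS_\bullet\R|\to|iS_\bullet w_1\B|$ is a homotopy equivalence. Proposition \ref{generic} then gives a long exact sequence
\[\dots\to K_m(\A)\xrightarrow{\kappa}K_m(\R)\xrightarrow{\pi}K_m(w_1\B)\to\cdots\]
ending with a surjection onto $K_0(w_1\B)$. By Step 1, $\kappa$ is injective and $(c,\mu)$ maps isomorphically onto its cokernel. Since $\pi c=c$ and $\pi\mu=\beta$, the map $(c,\beta)$ is an equivalence. Corollary \ref{criterion} completes the proof.
\end{proof}

\begin{thm}[Localization Theorem]\label{localization}
Let $\B$ be weakly idempotent complete, and let $\A\subseteq\B$ be closed under extensions and cokernels. Then $K(\A)\to K(\B)\to K(\B,w_\A)$ is a homotopy fibration sequence.
\end{thm}
\begin{proof}
By Lemma \ref{acyclic} and Proposition \ref{saturation}, $w_\A$ is saturated with acyclic objects $\A$. The factorization \eqref{factor} is of the kind required by Theorem \ref{fibration}.
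\end{proof}

\begin{thm}\label{universal}
Under the same hypotheses, let $F\colon\B\to\C$ be an exact functor to any Waldhausen category. Then $F$ is exact as a functor $(\B,w_\A)\to\C$ if and only if $FA$ is acyclic for all $A\in\A$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{acyclic}. If it holds, then $w_\A\subseteq w_F$ by Proposition \ref{minimal}.
\end{proof}

\begin{rmk}
When $\A$ is a Serre subcategory of an abelian category, Theorem \ref{universal} gives a map $K(\B,w_\A)\to K(\B/\A)$. Comparing Theorem \ref{localization} with Quillen's theorem shows that it is an equivalence. So the situations of Quillen and of Sarazola, which overlap only when $\A=\B$ \cite{Sar20}, are covered by one construction.
\end{rmk}

\begin{rmk}
Let $\overline\A$ be the closure under extensions and cokernels of an arbitrary class $\A$ of objects of $\B$. By Lemma \ref{general}(d) and Proposition \ref{minimal}, $w_{\overline\A}$ is the smallest saturated Waldhausen structure that makes $\A$ acyclic. The fiber of $K(\B)\to K(\B,w_{\overline\A})$ is $K(\overline\A)$.
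\end{rmk}

\section{Recovering the extension axiom}

In this section $\B$ is weakly idempotent complete and $\A\subseteq\B$ has 2-out-of-3. Let $w^+_\A$ be the class of composites $pi$, where $i$ is an $\A$-monomorphism and $p$ is an $\A$-epimorphism.

\begin{thm}\label{ext2}
The following are equivalent:
\begin{enumerate}
\item $\Ext^2_\A(A'',A')\to\Ext^2_\B(A'',A')$ is surjective for all $A',A''\in\A$;
\item $w^+_\A$ is closed under composition;
\item $w^+_\A$ is a Waldhausen structure satisfying the extension and saturation axioms.
\end{enumerate}
When they hold, the acyclic objects are those of $\A$, and $K(\A)\to K(\B)\to K(\B,w^+_\A)$ is a homotopy fibration sequence. Moreover, $\B\to(\B,w^+_\A)$ is universal among exact functors that make $\A$ acyclic and whose target satisfies the extension axiom.
\end{thm}

We use some standard facts about $D^b(\B)$; see \cite{Kel96} and \cite[\S10]{Buh10}. It contains $\B$ as a full subcategory closed under extensions, and $\Hom(X,Y[n])$ is the Yoneda group $\Ext^n_\B(X,Y)$. A sequence $X\to Z\to Y$ in $\B$ extends to a distinguished triangle exactly when it is exact.

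For classes of objects $\U$ and $\V$, let $\U*\V$ be the class of middle terms of triangles $U\to W\to V\to U[1]$ with $U\in\U$ and $V\in\V$. This operation is associative. Put $\E=\A*\A[1]$, the class of cones of maps in $\A$. Condition (1) says that every map $A''\to A'[2]$ factors through $N[1]$ for some $N\in\A$.

\begin{lemma}\label{cones}
A map $f\colon X\to Y$ of $\B$ is in $w^+_\A$ if and only if $\cone f\in\E$.
\end{lemma}
\begin{proof}
If $f=pi$, the octahedral axiom gives a triangle $\cok i\to\cone f\to(\ker p)[1]$.

Conversely, suppose we have a triangle $A\to\cone f\to A'[1]$ with $A,A'\in\A$. The octahedral axiom gives a factorization $X\to Z\to Y$ of $f$, with triangles $X\to Z\to A$ and $A'\to Z\to Y$. The first shows that $Z\in\B$, so both are exact sequences.
\end{proof}

\begin{lemma}\label{amplitude}
If $N\in\E$ and $N\in\B[-1]*\B$, then $N\in\A$.
\end{lemma}
\begin{proof}
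There is a triangle $N\to P'\xrightarrow{g}P$ with $P,P'\in\B$. Embed $\B$ in an abelian category in which only its admissible epimorphisms become epimorphisms. There $\cok g=H^1(N)$, which vanishes because $N\in\E$. So $g$ is admissible and $N\cong\ker g$ lies in $\B$. A triangle $A_1\to A_0\to N$ with $A_0,A_1\in\A$ is now an exact sequence, and hence $N\in\A$.
\end{proof}

\begin{lemma}\label{two_three}
Assume condition \textup{(1)}. Let $C_1\to C_2\to C_3\to C_1[1]$ be a triangle with all $C_j\in\B*\B[1]$. If two of the $C_j$ are in $\E$, so is the third.
\end{lemma}
\begin{proof}
An object $C$ of $\A[1]*\A$ is the fiber of a map $A''\to A'[2]$. By (1), this map is represented by a Yoneda extension $A'\cof A_1\to A_0\epi A''$ in $\A$. Then $C\cong\cone(A_1\to A_0)$, so $\A[1]*\A\subseteq\E$. It follows that
\[\E*\E=\A*(\A[1]*\A)*\A[1]\subseteq\A*\A*\A[1]*\A[1]=\E.\]
This settles the case $C_1,C_3\in\E$.

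If $C_1,C_2\in\E$, then $C_3\in\E*\E[1]=\A*\E[1]$. So there is a triangle $A\to C_3\to N[1]$ with $A\in\A$ and $N\in\E$. Rotating it gives $N[1]\in\B*\B[1]*\B[1]=\B*\B[1]$. By Lemma \ref{amplitude} we have $N\in\A$, and so $C_3\in\E$.

The remaining case follows by passing to $\B^{\mathrm{op}}$, since all the hypotheses are self-dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext2}]
Assume (1). Composable maps give a triangle $\cone f\to\cone gf\to\cone g$, and a map of exact sequences gives a triangle $\cone f'\to\cone f\to\cone f''$. By Lemmas \ref{cones} and \ref{two_three}, $w^+_\A$ is closed under composition, is saturated, and satisfies the extension axiom and condition (a) of Lemma \ref{general}. It contains the isomorphisms, so (3) holds. Clearly (3) implies (2).

Assume (2), and represent $\xi\colon A''\to A'[2]$ by a Yoneda extension $A'\cof X\xrightarrow{f}Y\epi A''$ in $\B$. Then $f$ is an $\A$-epimorphism followed by an $\A$-monomorphism, so it is in $w^+_\A$. Its cone $C$ therefore sits in two triangles
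\[A_0\to C\to A_1[1]\qquad\text{and}\qquad C\to A''\xrightarrow{\pm\xi}A'[2],\]
with $A_0,A_1\in\A$. Let $N[1]$ be the cone of $A_0\to C\to A''$. Then $N\in\B[-1]*\B$. The octahedral axiom shows that $N\in\A*\A[1]$ and that $\xi$ factors through $N[1]$. By Lemma \ref{amplitude} we have $N\in\A$, which proves (1).

Now suppose the conditions hold. The map $0\to X$ is in $w^+_\A$ exactly when $X$ is the target of an $\A$-epimorphism from an object of $\A$, that is, when $X\in\A$. Every $\A$-monomorphism is a trivial cofibration, so Theorem \ref{fibration} applies. Finally, let $F$ make $\A$ acyclic and have a target satisfying the extension axiom. Then $w_F$ contains the $\A$-epimorphisms by Lemma \ref{general}(c), and the $\A$-monomorphisms by the extension axiom. So it contains $w^+_\A$.
\end{proof}

\begin{rmk}
Theorem \ref{intro_sar} is a special case. Suppose that $\B$ has enough injectives, all in $\A$. For $A'\in\A$, choose $A'\cof I\epi N$ with $I$ injective. Then $N\in\A$, and every map $A''\to A'[2]$ factors through $N[1]$, so (1) holds.

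Sarazola's weak equivalences are the composites of an $\A$-monomorphism and an admissible epimorphism with injective kernel, so they lie in $w^+_\A$. Conversely, let $f\colon X\to Y$ be in $w^+_\A$, and choose $X\cof I$ with $I$ injective. In the factorization $X\cof Y\oplus I\epi Y$ of $f$, the first map is a weak equivalence by saturation, and hence an $\A$-monomorphism. So the two classes agree.
\end{rmk}

\section{Counterexamples}\label{sec_counter}

This section proves Theorem \ref{intro_counter}. Fix a field $\Bbbk$, and let $\Q$ be the category of functors from the poset of subsets of $\{1,2,3\}$ to finite dimensional $\Bbbk$-vector spaces. We write $13$ for $\{1,3\}$, and so on.

Let $\V\subseteq\Q$ be the Serre subcategory of cubes $Z$ with $Z_3=Z_{12}=0$. Such a cube lives on the hexagon formed by the other six vertices. Its total complex, placed in degrees $0$ to $3$, is
\[\tot Z=\big(Z_\emptyset\to Z_1\oplus Z_2\to Z_{13}\oplus Z_{23}\to Z_{123}\big),\]
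and the middle differential is diagonal. Define
\begin{align*}
\Hx&=\{Z\in\V:\tot Z\text{ is exact}\},\\
\Hx'&=\{Z\in\V:H^0(\tot Z)=H^1(\tot Z)=0\}.
\end{align*}
Since $\tot$ is an exact functor, $\Hx$ has 2-out-of-3, and $\Hx'$ is closed under extensions and kernels of epimorphisms. Both are closed under summands, and $\Hx\subseteq\Hx'$.

For a convex set $U$ of vertices, let $\Bbbk U$ be the cube that has $\Bbbk$ at the vertices in $U$, identities between them, and $0$ elsewhere. The six edges of the hexagon give objects of $\Hx$:
\begin{align*}
e_1&=\Bbbk\{\emptyset,1\}, & e_2&=\Bbbk\{1,13\}, & e_3&=\Bbbk\{13,123\},\\
e_1'&=\Bbbk\{\emptyset,2\}, & e_2'&=\Bbbk\{2,23\}, & e_3'&=\Bbbk\{23,123\}.
\end{align*}
Put
\[\theta=\big([e_2]-[e_3]+[e_1']\big)-\big([e_2']-[e_3']+[e_1]\big)\in K_0(\Hx).\]

\begin{lemma}\label{theta}
The class $\theta$ is nonzero in $K_0(\Hx)$ and in $K_0(\Hx')$, and is zero in $K_0(\V)$.
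\end{lemma}
\begin{proof}
For $Z\in\Hx'$ there is a natural isomorphism
\[Z_\emptyset\cong\ker(Z_1\to Z_{13})\oplus\ker(Z_2\to Z_{23}).\]
So on $\Hx'$ the functor $Z\mapsto\ker(Z_1\to Z_{13})$ is a summand of an exact functor, and is exact. Its dimension defines a homomorphism $K_0(\Hx')\to\mathbb Z$. This takes the value $1$ on $e_1$ and $0$ on the other five edges, so it sends $\theta$ to $-1$.

In $K_0(\V)$, both brackets in $\theta$ are equal to $[\Bbbk\{\emptyset\}]+[\Bbbk\{1\}]+[\Bbbk\{2\}]-[\Bbbk\{123\}]$.
\end{proof}

Now let $f\colon\Bbbk\{12,123\}\to\Bbbk\{\emptyset,1,2,12\}$ be the map that is the identity at the vertex $12$. It has two factorizations
\begin{equation}\label{two}
\begin{gathered}
\Bbbk\{12,123\}\cof\Bbbk\{1,12,13,123\}\epi\Bbbk\{1,12\}\cof\Bbbk\{\emptyset,1,2,12\},\\
\Bbbk\{12,123\}\cof\Bbbk\{2,12,23,123\}\epi\Bbbk\{2,12\}\cof\Bbbk\{\emptyset,1,2,12\}.
\end{gathered}
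\end{equation}
In the first, the three maps have cokernel $e_2$, kernel $e_3$ and cokernel $e_1'$. In the second, they have cokernel $e_2'$, kernel $e_3'$ and cokernel $e_1$. We will see that this forces $\theta$ to vanish in the fiber.

\begin{lemma}\label{relations}
In the setting of Corollary \ref{criterion}, the following hold in $\pi_0M(\B,w)$.
\begin{enumerate}
\item[(a)] $[hg]=[h]+[g]$ for composable weak equivalences $g$ and $h$.
\item[(b)] $[i]=\beta[A]$ if $i\in w$ is an admissible monomorphism with cokernel $A\in\A$.
\item[(c)] $[p]=-\beta[A]$ if $p$ is an admissible epimorphism with kernel $A\in\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identity maps have class zero. For (a), take $n=2$ in \eqref{segal} and compose each chain, to get an exact sequence $g\cof hg\oplus1\epi h$. For (b), use $1\cof i\epi\beta A$. For (c), use $(A\to0)\cof p\epi1$ and $\beta A\cof1_A\epi(A\to0)$.
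\end{proof}

\begin{thm}\label{no_extension}
Let $F\colon\Q\to\C$ be an exact functor to a Waldhausen category satisfying the extension axiom, and suppose that $F$ makes $\Hx$ acyclic. Then the canonical map $K(\Hx)\to\fib(K(\Q)\to K(\C))$ is not injective on $\pi_0$.
\end{thm}
\begin{proof}
The canonical map factors through the one for $(\Q,w_F)$, so it suffices to treat the latter. Since $w_F$ satisfies the extension axiom, it contains all six maps in \eqref{two}. By Lemma \ref{relations}, the two factorizations give
\[\beta\big([e_2]-[e_3]+[e_1']\big)=[f]=\beta\big([e_2']-[e_3']+[e_1]\big).\]
So $\beta(\theta)=0$ in $\pi_0M(\Q,w_F)$. Now apply Lemma \ref{theta} and Corollary \ref{criterion}.
\end{proof}

\begin{rmk}
The maps of cubes that are isomorphisms at $3$ and $12$ and quasi-isomorphisms on total complexes form a Waldhausen structure. It satisfies the extension and saturation axioms, and its acyclic objects are those of $\Hx$. Thus structures with both axioms exist here, and it is the fibration sequence that fails. In particular, the factorization hypothesis cannot be removed from Theorem \ref{fibration}.
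\end{rmk}

For a Waldhausen $\infty$-category $\C$ in the sense of \cite{Bar16}, the $K$-theory space is $\Omega|\iota S_\bullet\C|$, where $\iota$ denotes the maximal subgroupoid. The next proof uses the determinant formalism; compare \cite{MT07}.

\begin{thm}\label{no_infinity}
Let $F\colon\Q\to\C$ be an exact functor to a Waldhausen $\infty$-category that sends $\Hx$ to zero objects. Then the canonical map $K(\Hx)\to\fib(K(\Q)\to K(\C))$ is not injective on $\pi_0$.
\end{thm}
\begin{proof}
Let $\Pi(\C)$ be the fundamental groupoid of the $K$-theory space, a Picard groupoid which we write additively. The low-dimensional simplices of $\iota S_\bullet\C$ give the following structure, naturally in $\C$.
\begin{itemize}
\item Each object $X$ gives an object $\langle X\rangle$, functorially for homotopy classes of equivalences. Zero objects are canonically sent to the unit.
\item Each cofiber sequence $X\cof Y\to Z$ gives an isomorphism $\langle X\rangle+\langle Z\rangle\to\langle Y\rangle$. It is natural for equivalences of cofiber sequences, and is a unit constraint for the two degenerate sequences.
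\item These isomorphisms are associative for two composable cofibrations.
\end{itemize}

Call a cofibration $u\colon X\to Y$ \emph{negligible} if its cofiber is zero. It then gives an isomorphism $\delta(u)\colon\langle X\rangle\to\langle Y\rangle$. By naturality, $\delta(u)$ depends only on the homotopy class of $u$. Negligible maps are closed under composition, and $\delta(vu)=\delta(v)\delta(u)$ by associativity.

If $u$ is an equivalence, it is negligible, and $\delta(u)=\langle u\rangle$ by comparison with a degenerate sequence. Comparison with the other degenerate sequence shows that the isomorphism attached to the cofiber sequence $0\to X\xrightarrow{u}Y$ is $\delta(u)^{-1}$.

The group $\pi_0$ of the fiber consists of the isomorphism classes of pairs formed by an object $x\in\Pi(\Q)$ and an isomorphism $Fx\cong0$. The canonical map sends $[A]$ to the class $\bar A$ of $\langle A\rangle$ with the isomorphism given by $FA\simeq0$. For $g\colon X\to Y$ in $\Q$ with $Fg$ negligible, let $\chi(g)$ be the class of $\langle Y\rangle-\langle X\rangle$ with the isomorphism given by $\delta(Fg)$. Then $\chi$ is additive under composition.

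If $i\colon X\cof Y$ has cokernel $A\in\Hx$, then $Fi$ is negligible, and the isomorphism $\langle X\rangle+\langle A\rangle\cong\langle Y\rangle$ shows that $\chi(i)=\bar A$. If $p\colon X\epi Y$ has kernel $A\in\Hx$, then $Fp$ is an equivalence, being a pushout of $FA\to0$. The isomorphism $\langle A\rangle+\langle Y\rangle\cong\langle X\rangle$ is sent by $F$ to $\delta(Fp)^{-1}$, so $\chi(p)=-\bar A$. Computing $\chi(f)$ from the two factorizations \eqref{two} shows that $\theta$ maps to zero.
\end{proof}

It remains to test the hypotheses of the Localization Theorem. Let $\Q'\subseteq\Q$ consist of $\Hx'$ together with all cubes such that $Z_{12}\neq0$. It is closed under extensions, so it is an exact category. Inside $\Q'$, the subcategory $\Hx'$ is cut out by $Z_{12}=0$, so it is closed under extensions, admissible subobjects and admissible quotients.

Thus the pair $\Hx'\subseteq\Q$ satisfies all the hypotheses of Theorem \ref{localization} except closure under cokernels. The pair $\Hx'\subseteq\Q'$ satisfies all of them except weak idempotent completeness.

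\begin{thm}
Let $\B$ be $\Q$ or $\Q'$, and let $w$ be any Waldhausen structure on $\B$ that makes $\Hx'$ acyclic. Then $K(\Hx')\to K(\B)\to K(\B,w)$ is not a homotopy fibration sequence.
\end{thm}
\begin{proof}
Let $T=\Bbbk\{12\}$. For $Z\in\V$, the projection $p_Z\colon Z\oplus T\to T$ is a map in $\B$. By Lemma \ref{general}(a), it lies in $w$ if and only if $p_Z\oplus1_T$ does. An exact sequence $Z'\cof Z\epi Z''$ in $\V$ gives an exact sequence of maps of $\B$,
\begin{equation}\label{pz}
p_{Z'}\cof p_Z\oplus1_T\epi p_{Z''}.
\end{equation}

We claim that $p_Z\in w$ for all $Z\in\V$. This holds for $Z\in\Hx'$ by Lemma \ref{general}(c). If it holds for $Z'$ and $Z$, then it holds for $Z''$ by Lemma \ref{general}(a). Suppose that it holds for $Z'$ and $Z''$. The map $Z\oplus T^2\to Z''\oplus T^2$ is the pushout of $p_{Z'}$ along $Z'\oplus T\cof Z\oplus T^2$, so it is in $w$. Composing with $p_{Z''}\oplus1_T$ gives the claim for $Z$.

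It is therefore enough to treat the six simple objects of $\V$. Those at $13$, $23$ and $123$ lie in $\Hx'$. The others are obtained in turn as $\Bbbk\{1\}=e_2/\Bbbk\{13\}$, $\Bbbk\{2\}=e_2'/\Bbbk\{23\}$ and $\Bbbk\{\emptyset\}=e_1/\Bbbk\{1\}$. This proves the claim.

By \eqref{pz}, $Z\mapsto[p_Z]$ defines a homomorphism $K_0(\V)\to\pi_0M(\B,w)$. By Lemma \ref{relations}(c), its composite with $K_0(\Hx')\to K_0(\V)$ is $-\beta$. Lemma \ref{theta} shows that $\beta$ is not injective, and Corollary \ref{criterion} applies.
\end{proof}

\section{Examples}

\begin{ex}[The hexagon]\label{ex_hexagon}
Let $Z\in\Hx$. Exactness of $\tot Z$ splits both $Z_\emptyset$ and $Z_{123}$ into two summands, and so splits $Z$ naturally into two exact complexes
\[0\to L\to Z_1\to Z_{13}\to C\to0,\qquad 0\to L'\to Z_2\to Z_{23}\to C'\to0.\]
Hence every object of $\Hx$ is a sum of edges, and every exact sequence in $\Hx$ splits.

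By additivity, $K(\Hx)\simeq K(\Bbbk)^6$ and $K(\Q)\simeq K(\Bbbk)^8$, with factors indexed by the edges of the hexagon and the vertices of the cube. The map between them is the incidence matrix. It has rank $5$ and torsion-free cokernel, so Theorem \ref{localization} gives
\[K(\Q,w_\Hx)\simeq K(\Bbbk)^3\times\Sigma K(\Bbbk).\]
The factor $\Sigma K(\Bbbk)$ contributes a copy of $\mathbb Z$ to $K_1$, whose boundary is generated by $\theta$. The quotients in Theorems \ref{no_extension} and \ref{no_infinity} have no such class.
\end{ex}

\begin{ex}[Surjectivity on $\Ext^2$ without full faithfulness]\label{ex_ext3}
Now regard $\Hx$ as a subcategory of the abelian category $\V$. There the edges $e_2,e_3,e_2',e_3'$ are projective, and $e_1$ has the projective resolution
\[0\to\Bbbk\{123\}\to e_3'\to e_2'\to\Bbbk\{\emptyset,1,2\}\to e_1\to0.\]
So $\Ext^*_\V(e_1,Z)$ is the cohomology of $Z_\emptyset\to Z_2\to Z_{23}\to Z_{123}$. For $Z\in\Hx$, this is $L$ in degree $0$ and $C$ in degree $3$, in the notation of Example \ref{ex_hexagon}. The case of $e_1'$ is symmetric.

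Hence $\Ext^2_\V$ vanishes on $\Hx$, and Theorem \ref{ext2} gives a homotopy fibration sequence
\[K(\Hx)\to K(\V)\to K(\V,w^+_\Hx)\]
whose third term satisfies the extension axiom. However, $\Ext^3_\V(e_1,e_3)\neq0$ while $\Hx$ is split exact. So $D^b(\Hx)\to D^b(\V)$ is not fully faithful, and $\Hx$ is neither left nor right special. Nor is it left or right filtering, since it is closed neither under quotients nor under subobjects.
\end{ex}

\begin{ex}[Vanishing of cohomology]
Let $X$ be a Noetherian scheme and $n\geq0$, and let $\A$ consist of the coherent sheaves $\mathcal F$ with $H^j(X,\mathcal F)=0$ for all $j\geq n$. The long exact sequence shows that $\A$ is closed under extensions and cokernels, although it need not have 2-out-of-3. Theorem \ref{localization} gives a homotopy fibration sequence
\[K(\A)\to G(X)\to K(\mathrm{Coh}(X),w_\A).\]
The same argument applies to any cohomological $\delta$-functor on a weakly idempotent complete exact category.
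\end{ex}

\begin{ex}[Noetherian rings]
Let $R$ be right Noetherian, let $\B$ be the category of finitely generated right $R$-modules, and let $\A$ consist of those of finite projective dimension. Quillen's Resolution Theorem gives $K(\A)\simeq K(R)$, so we obtain a homotopy fibration sequence
\[K(R)\to G(R)\to K(\B,w_\A).\]
A map $M\to N$ is a weak equivalence when it extends to a surjection $M\oplus P\to N$, with $P$ finitely generated projective, whose kernel has finite projective dimension. This cofiber is also known to be modeled by the singularity category. The present model uses only modules, as do those of \cite{Sar20} for quasi-Frobenius rings and Gorenstein Artin algebras, and it places no further condition on $R$.
\end{ex}

\begin{thebibliography}{Moc14}

\bibitem[Bar16]{Bar16} C.~Barwick, \emph{On the algebraic $K$-theory of higher categories}, J. Topol. \textbf{9} (2016), 245--347.

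\bibitem[B\"uh10]{Buh10} T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Car98]{Car98} M.~E. C\'ardenas-Escudero, \emph{Localization for exact categories}, Ph.D. thesis, SUNY Binghamton, 1998.

\bibitem[HM26]{HM26} Y.~Harpaz and D.~Marlowe, \emph{Keller sequences of exact $\infty$-categories}, arXiv:2609.01473.

\bibitem[Kel96]{Kel96} B.~Keller, \emph{Derived categories and their uses}, Handbook of Algebra, Vol.~1, North-Holland, 1996, 671--701.

\bibitem[Moc14]{Moc14} S.~Mochizuki, \emph{Fibration theorem for Waldhausen $K$-theory}, arXiv:1409.3637.

\bibitem[MT07]{MT07} F.~Muro and A.~Tonks, \emph{The $1$-type of a Waldhausen $K$-theory spectrum}, Adv. Math. \textbf{216} (2007), 178--211.

\bibitem[OS24]{OS24} Y.~Ogawa and A.~Shah, \emph{Weak Waldhausen categories and a localization theorem}, arXiv:2406.18091.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

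\bibitem[Sar20]{Sar20} M.~Sarazola, \emph{Cotorsion pairs and a $K$-theory localization theorem}, J. Pure Appl. Algebra \textbf{224} (2020), 106399; arXiv:1911.00613.

\bibitem[SS21]{SS21} M.~Sarazola and B.~T. Shapiro, \emph{Additivity and fiber sequences for combinatorial $K$-theory}, arXiv:2107.07701.

\bibitem[Sch04]{Sch04} M.~Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004), 1089--1103.

\bibitem[Sch06]{Sch06} M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[Wal85]{Wal85} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem[Win25]{Win25} C.~Winges, \emph{Localisation theorems for the connective $K$-theory of exact categories}, arXiv:2510.07170.

\end{thebibliography}

\end{document}
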